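\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\renewcommand{\o}{{}_{(1)}}
\renewcommand{\t}{{}_{(2)}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\HdR}{H_{\rm dR}}
\newcommand{\Ex}{{\textstyle\bigwedge}}

\begin{document}

\title[Noncommutative de Rham cohomology of Hopf algebras]{Noncommutative de Rham cohomology of $\F_p[x]$ and of Hopf algebras with central calculi}
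\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We determine the de Rham cohomology ring of $\F_p[x]$ for every finite-dimensional translation-invariant calculus. For the calculus defined by a monic $m$ of degree $d$, it is $\F_p[L]\tens\Ex W$, where $L$ is the least monic additive multiple of $xm(x)$ and $W$ has an explicit basis of $d$ classes of degree one. This proves the Poincar\'e duality expected by Bassett and Majid. It also shows that their trace criterion for $\HdR^0$ and their conjecture for trace zero both fail in general, and we find exactly the degrees in which each holds. The result comes from a structure theorem valid for any Hopf algebra $A$ over any field and any $d$-dimensional bicovariant calculus whose left-invariant forms are right-invariant, hence for every finite-dimensional covariant calculus on a cocommutative Hopf algebra. It states that $\HdR(A)=\HdR^0(A)\ltimes\Ex W$, with $W$ the space of primitive classes of degree one. In characteristic $p$ and for finitely generated $A$ we show that $\dim W=d$, a noncommutative form of the Cartier isomorphism. In characteristic zero, $W$ consists of the invariant 1-forms modulo the exact ones.
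\end{abstract}
\maketitle

\section{Introduction}

The Poincar\'e lemma fails in characteristic $p>0$, already on the affine line, but it fails in an orderly way. For the usual differentials on $\F_p[x]$, the closed functions are the polynomials in $x^p$ and the first cohomology is free over them on the class of $x^{p-1}\extd x$. Cartier's theorem \cite{Car} extends this to any smooth variety of dimension $d$, where the cohomology is locally an exterior algebra on $d$ generators over the closed functions. In noncommutative geometry the same algebra carries many other differential structures, in which 1-forms need not commute with functions. The purpose of this article is to show that Cartier's picture survives for them.

We work with covariant calculi on Hopf algebras in the sense of Woronowicz \cite{Wor}. On $k[x]$ with $x$ primitive, the finite-dimensional ones correspond to monic polynomials $m$, see \cite{Ma}. With $K=k[\mu]/(m(\mu))$, one has
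\begin{equation}\label{line} \Omega^1=K[x],\quad v\cdot f(x)=f(x+\mu)v,\quad \extd f={f(x+\mu)-f(x)\over\mu},\end{equation}
where $v\in K$ and the division by $\mu$ is performed before reducing modulo $m$. The higher forms are built on the exterior algebra of the vector space $K$, whose dimension is $d=\deg m$.

Bassett and Majid \cite{BM} studied the case of $k=\F_p$ and $m$ irreducible. Their main theorem \cite[Thm.~3.4]{BM} asserts that $\HdR^0=\F_p[g_d]$, where $g_d=x^{p^d}-x$, exactly when $\mu$ has nonzero trace. For trace zero and $d>1$, they conjecture \cite[Conj.~3.6]{BM} that $\HdR^0=\F_p[h_d]$, where $h_d=x+x^p+\cdots+x^{p^{d-1}}$. They leave the higher cohomology open, with the expectation that it obeys Poincar\'e duality, and they compute it for certain finite quotients when $d=1$ and when $p=d=2$. In characteristic zero, $\HdR^1$ was found in \cite{Ma} for $m=x^2+1$ over $\mathbb{R}$, and the cohomology of a 4-dimensional calculus on $U(su_2)$ was found in \cite{BatMa}.

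Our main result (Theorem~\ref{main}) applies to any Hopf algebra $A$ over any field, with any $d$-dimensional calculus which is {\em central}, meaning that its left-invariant forms are also right-invariant. This is automatic if $A$ is cocommutative. The theorem says that
\[ \HdR(A)=\HdR^0(A)\ltimes\Ex W,\]
where $W$ is the space of primitive classes in degree one. It also identifies the size of $W$. In characteristic $p$ with $A$ finitely generated, $\dim W=d$, while in characteristic zero $W$ is the space of invariant 1-forms modulo the exact ones. Poincar\'e duality follows (Corollary~\ref{PD}). For the line in characteristic $p$ and arbitrary $m$, we make everything explicit (Theorem~\ref{thmline}):
\[ \HdR(k[x];m)=k[L]\tens\Ex(\gamma_0,\cdots,\gamma_{r-1},v_1,\cdots,v_{d-r}).\]
Here $L$ is the monic additive polynomial of least degree $p^r$ divisible by $xm(x)$, the $\gamma_i$ generalise $x^{p-1}\extd x$, and the $v_j$ are invariant forms.

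In degree zero this corrects \cite{BM}. The condition for $\HdR^0=\F_p[g_d]$ is that $\mu$ generates a normal basis. The proof in \cite{BM} takes this to follow from the trace being nonzero, which is not so in general. For example, $m=x^6+x^5+x^3+x^2+1$ over $\F_2$ has trace $1$, but $x^{16}+x^8+x^2+x$ is closed. Corollary~\ref{degrees} lists the pairs $(p,d)$ for which the trace criterion holds and those for which the conjecture holds. The first list is the one found by Chang, Truong and Reed \cite{CTR} in the theory of normal bases.

The proof rests on the fact that the de Rham complex of a central calculus is a Koszul complex. Its cohomology is controlled by a complete local ring $R$, which can be viewed as the ring of the formal orbit of the origin under an affine action of $A$. Homogeneity forces $R$ to be a complete intersection and the relevant part of $A$ to be cofree over it. The principle that equivariant modules on a homogeneous space are free is well established in Hopf algebra theory, see \cite{Mas,Skr}, and we prove directly the two instances that we need. Coactions on de Rham cohomology were studied by Beggs and Brzezi\'nski \cite{BB}. We make no claim about calculi that are not central. For the standard ones on quantum groups, Heckenberger and Sch\"uler \cite{HS} obtain a different answer, with generators in higher odd degrees.

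Section~\ref{secpre} fixes notation, Section~\ref{secgen} proves the structure theorem and Section~\ref{secline} applies it to the line. We finish in Section~\ref{secAn} with the full cohomology of the finite-dimensional Hopf algebras $A_n=\F_p[x]/(g_n)$ of \cite{BM}.

\section{Preliminaries}\label{secpre}

Throughout, $(A,\Delta,\eps,S)$ is a Hopf algebra over a field $k$. We write $\Delta a=a\o\tens a\t$ and give $A^*$ the convolution product. Exterior algebras are strict, so that elements of degree one square to zero also in characteristic $2$.

\subsection{Central calculi} A left-covariant calculus of dimension $d$ is specified by a $d$-dimensional right $A$-module $\Lambda^1$ of left-invariant 1-forms and a surjection $\varpi:A\to\Lambda^1$ with $\varpi(ab)=\varpi(a)\ra b+\eps(a)\varpi(b)$, see \cite{Wor,MT}. Fix a basis $e_1,\cdots,e_d$ of $\Lambda^1$ and write $\varpi(a)=\sum_i\chi_i(a)e_i$ and $e_i\ra a=\sum_ju_{ij}(a)e_j$. Then
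\begin{equation}\label{coeff} \chi_j(ab)=\sum_i\chi_i(a)u_{ij}(b)+\eps(a)\chi_j(b),\quad u_{ij}(ab)=\sum_lu_{il}(a)u_{lj}(b).\end{equation}
We call the calculus {\em central} if all $\chi_i$ and $u_{ij}$ lie in the centre of $A^*$. This amounts to the calculus being bicovariant with trivial right coaction on $\Lambda^1$, and it always holds for cocommutative $A$. The subalgebra $\CO\subseteq A^*$ generated by these functionals is then a commutative bialgebra by (\ref{coeff}), with counit given by evaluation at $1$.

For a central calculus the braiding on $\Lambda^1$ is the flip. The canonical algebra of forms is therefore $\Omega=A\ltimes\Lambda$ with $\Lambda=\Ex\Lambda^1$ and
\begin{equation}\label{Omega} va=a\o(v\ra a\t),\quad \extd(a\omega)=\sum_i(\del_ia)\,e_i\wedge\omega,\quad \del_ia=a\o\chi_i(a\t),\end{equation}
for $v\in\Lambda^1$ and $\omega\in\Lambda$. Centrality implies that the $\del_i$ commute and that
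\begin{equation}\label{bicol} \Delta\del_i=(\del_i\tens\id)\Delta=(\id\tens\del_i)\Delta.\end{equation}
Taking $\Lambda^1$ to be primitive makes $\Omega$ a super-Hopf algebra, with $\extd$ a graded derivation and coderivation. This is a general fact \cite{Brz,MT}, and here it can be read off from (\ref{Omega}) and (\ref{bicol}) in any characteristic.

It follows from the K\"unneth formula that $H=\HdR(A)$ is a graded super-bialgebra. Its degree zero part $B=\HdR^0(A)$ is the largest subcoalgebra of $A$ killed by $\varpi$. For $b\in B$ we have $0=\varpi(b\o Sb\t)=\varpi(Sb)$, so $SB\subseteq B$ and $B$ is a sub-Hopf algebra. The coactions
\[ \Delta_L(a\omega)=a\o\tens a\t\omega,\quad \Delta_R(a\omega)=a\o\omega\tens a\t\]
are chain maps when the extra factor $A$ is given the zero differential. They are obtained from $\Delta$ by applying the projection $\Omega\to A$ to one factor, and this projection induces $H\to B\subseteq A$ on cohomology. Hence the maps that they induce on $H$, denoted by the same symbols, are the components of the coproduct in $B\tens H$ and $H\tens B$.

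\subsection{Koszul complexes} Let $P=k[[t_1,\cdots,t_d]]$. For a $P$-algebra $R$ and a sequence $f_1,\cdots,f_w$ in $P$, let ${\rm Kos}(f;R)$ be the Koszul differential graded algebra. We need the theorem of Ferrand and Vasconcelos \cite[Thm.~19.9]{Mat}: if a proper ideal $J$ of a Noetherian local ring has finite projective dimension and $J/J^2$ is free over the quotient by $J$, then $J$ is generated by a regular sequence. It has the following standard consequence, cf.\ \cite{Tate}.

\begin{lemma}\label{kos} Let $R=P/J\ne0$ with $J/J^2$ free over $R$. Then the homology algebra of ${\rm Kos}(t;R)$ is an exterior algebra on $d-\dim R$ generators of degree one, where $\dim R$ is the Krull dimension.
\end{lemma}
\proof As $P$ is regular, $J$ has finite projective dimension. It is therefore generated by a regular sequence $f_1,\cdots,f_w$, and $w=d-\dim R$. Now ${\rm Kos}(t;P)$ and ${\rm Kos}(f;P)$ are free resolutions of $k$ and $R$. Their tensor product over $P$ thus maps by quasi-isomorphisms of algebras to both ${\rm Kos}(t;R)$ and ${\rm Kos}(f;k)$. The latter is $\Ex k^w$ with zero differential. \endproof

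\section{Structure of $\HdR(A)$}\label{secgen}

We fix a central calculus of dimension $d$. Let $Q=k[t_1,\cdots,t_d]$ act on $A$ by $t_i\cdot a=\del_ia$, and write $\fm$ for the ideal generated by the $t_i$ in either $Q$ or $P$. We first discard the part of $A$ that does not contribute to cohomology. Set
\[ F_n=\{a\in A\ |\ \fm^{n+1}\cdot a=0\},\quad F=\bigcup_nF_n,\]
so that $F_{-1}=0$ and $F_0=B$.

\begin{lemma}\label{filt} Each $F_n$ is a subcoalgebra, $F_nF_l\subseteq F_{n+l}$, and
\begin{equation}\label{DeltaF}\Delta F_n\subseteq B\tens F_n+F_n\tens F_{n-1}.\end{equation}
The inclusion of $\Omega_F=F\tens\Lambda$ in $\Omega$ induces an isomorphism on cohomology.
\end{lemma}
\proof By (\ref{bicol}), $\Delta F_n$ is killed by $\fm^{n+1}\tens1$, $1\tens\fm^{n+1}$ and $\fm\tens\fm^n$. This gives the assertions about $\Delta$. From (\ref{coeff}) we have
\begin{equation}\label{leib} \del_j(ab)=\sum_i(\del_ia)\,b\o u_{ij}(b\t)+a\,\del_jb,\end{equation}
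and $F_nF_l\subseteq F_{n+l}$ follows by induction on $n+l$.

Next, $A$ is a union of finite-dimensional subcoalgebras and these are $Q$-submodules. Hence $A$ is the direct sum of its primary components at the maximal ideals of $Q$, with $F$ the component at $\fm$, and the complex $\Omega$ splits accordingly. On any other component, some $\del_i$ is invertible. But $\del_i=\extd\iota_i+\iota_i\extd$, where $\iota_i$ is contraction with the $i$th dual basis vector, so the corresponding summand is acyclic. \endproof

We may therefore compute the super-bialgebra $H$ from $\Omega_F$. The filtration also gives a version of a lemma of Takeuchi \cite{Tak}.

\begin{lemma}\label{conv} A linear map $\alpha$ from $F$ to an algebra is convolution-invertible if its restriction to $B$ is an algebra map.
\end{lemma}
\proof Extend $\alpha\circ S|_B$ to a linear map $\beta$ on $F$. The convolution products $\alpha\beta$ and $\beta\alpha$ each have the form $1-\nu$ with $\nu|_B=0$. By (\ref{DeltaF}) and induction, $\nu^{n+1}$ vanishes on $F_n$. Hence $1-\nu$ has inverse $\sum_n\nu^n$. \endproof

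The action of $Q$ on $F$ extends to $P$, and we have an algebra map
\[ \phi:P\to F^*,\quad \phi(f)(a)=\eps(f\cdot a),\]
with central image and with $\phi(t_i)=\chi_i|_F$. Since $f\cdot a=a\o\phi(f)(a\t)$, the proper ideal $J=\ker\phi$ is the annihilator of $F$. We put $R=P/J$.

To see the symmetry of $R$, consider the algebra map
\begin{equation}\label{affine} Q\to Q\tens\CO,\quad t_j\mapsto\sum_it_i\tens u_{ij}+1\tens\chi_j.\end{equation}
It is a coaction by (\ref{coeff}). Evaluating the second factor at $a\in A$ gives a left action $\la$ of $A$ on $Q$ obeying
\begin{equation}\label{act} a\la(fg)=(a\o\la f)(a\t\la g),\quad (a\la f)(0)=\eps(f\cdot a).\end{equation}
A product in $\CO$ with more than $n$ factors among the $\chi_j$ vanishes on $F_n$. Hence $F_n\la\fm^N\subseteq\fm^{N-n}$ for $N\ge n$, and the action of the bialgebra $F$ extends continuously to $P$, still obeying (\ref{act}). For $a,b\in F$ we have $\phi(b\la f)(a)=(ab\la f)(0)=\phi(f)(ab)$. Thus $J$ and $J^2$ are stable under $F$, while $\fm$ and $\fm J$ are stable under $B$.

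\begin{proposition}\label{ci} $J/J^2$ is a free $R$-module.
\end{proposition}
\proof Choose $f_1,\cdots,f_w\in J$ giving a basis of $J/\fm J$. They generate $J$ by Nakayama's lemma. Let $\lambda_j:J\to k$ be the dual functionals, so that $\lambda_j(gf)=g(0)\lambda_j(f)$ for $g\in P$, $f\in J$. Define a matrix $U$ over $F^*$ by
\[ U_{ji}(a)=\lambda_j(a\la f_i).\]
Restricted to $B$, this is the matrix of the representation of $B$ on $J/\fm J$. Hence $U$ is invertible by Lemma~\ref{conv}.

Suppose that $\sum_ig_if_i\in J^2$ with $g_i\in P$. Act by $a\in F$ and apply $\lambda_j$, which kills $J^2$. By (\ref{act}) we obtain $\sum_i\phi(g_i)(a\o)U_{ji}(a\t)=0$. As the $\phi(g_i)$ are central, this says that $\sum_iU_{ji}\phi(g_i)=0$ in $F^*$ for all $j$. Hence every $\phi(g_i)=0$, i.e., $g_i\in J$. The $f_i$ therefore give a basis of $J/J^2$ over $R$. \endproof

Now let $C=\bigcup_n(R/\fm^nR)^*$. This is a coalgebra with $C^*=R$, and a $P$-module by $(f\cdot c)(g)=c(fg)$. Define
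\[ \pi:F\to C,\quad \pi(a)(f)=\phi(f)(a).\]
This is a map of coalgebras and of $P$-modules. It is surjective because no nonzero element of $C^*=R$ vanishes on its image. Moreover,
\begin{equation}\label{piprop} \pi(ba)=\eps(b)\pi(a),\quad \pi(a\o)\tens a\t=\pi(a\t)\tens a\o,\quad\forall b\in B,\ a\in F,\end{equation}
the first by (\ref{leib}) and the second by centrality.

\begin{proposition}\label{cofree} Let $\rho:F\to B$ be any linear map which is the identity on $B$. Then $\Psi=(\rho\tens\pi)\Delta:F\to B\tens C$ is an isomorphism of $P$-modules, where $P$ acts on the factor $C$.
\end{proposition}
\proof The map is $P$-linear by (\ref{bicol}), and $\Psi(b)=b\tens\pi(1)$ for $b\in B$. Every nonzero $P$-submodule of $F$ contains a nonzero element killed by $\fm$, that is, an element of $B$. Hence $\Psi$ is injective.

For surjectivity, define $\alpha:F\to{\rm End}(B)^{\rm op}$ by $\alpha(a)(b)=\rho(ba)$. On $B$ this is right multiplication, so $\alpha$ has a convolution inverse $\beta$ by Lemma~\ref{conv}. In terms of composition of operators, $\alpha(a\t)\circ\beta(a\o)=\eps(a)\id$. By (\ref{piprop}) we have $\Psi(ba)=\alpha(a\o)(b)\tens\pi(a\t)$ for all $b\in B$, $a\in F$. Therefore
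\[ \Psi\big(\beta(a\o)(b)\,a\t\big)=b\tens\pi(a),\]
and such elements span $B\tens C$. \endproof

It remains to measure $R$.

\begin{lemma}\label{dimR} {\rm (i)} If $A$ is finite-dimensional, or if ${\rm char}\,k=p>0$ and $A$ is finitely generated as an algebra, then $\dim R=0$.

{\rm (ii)} If ${\rm char}\,k=0$ then $\dim R\ge\dim_k(\Lambda^1\cap\extd A)$.
\end{lemma}
\proof (i) The finite-dimensional case is clear since $R\subseteq F^*$. In the other case we show that $\del_i^N$ vanishes on $F$ for some $N$, and for this we may extend scalars to $\bar k$. Let $D$ be a finite-dimensional subcoalgebra generating $A$, and let $N\ge\dim D$ be a power of $p$. The algebra $\CO$ acts on $A$ by $a\mapsto a\o g(a\t)$ for $g\in\CO$, preserving $D$. By the Jordan decomposition, the commuting elements $\chi_i^N,u_{ij}^N$ act diagonalisably on $D$. They again obey (\ref{coeff}), because the $N$th power map is a ring endomorphism of $\CO\tens\CO$. It follows that a product of simultaneous eigenvectors for them is again a simultaneous eigenvector or zero. So $\del_i^N$ is diagonalisable on $A$. Being locally nilpotent on $F$, it vanishes there. Thus all $t_i^N\in J$ and $\dim R=0$.

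(ii) Choose the basis so that $e_1,\cdots,e_s$ span $\Lambda^1\cap\extd A$, and let $\extd a_i=e_i$ for $i\le s$. Then $\del_ja_i=\delta_{ij}1$, so $a_i\in F_1$ and $(g\chi_j)(a_i)=\delta_{ij}g(1)$ for $g\in\CO$. Let $f\in Q$ be homogeneous of degree $n$ and expand its image under (\ref{affine}) in powers of the $\chi_j$. Since $u_{jl}(1)=\delta_{jl}$, we find
\[ a_i\la f={\del f\over\del t_i}+(\text{a homogeneous polynomial of degree }n).\]
As $J$ is stable under $a_i$, the ideal $J^*\subset Q$ spanned by the lowest-degree parts of elements of $J$ is stable under $\del/\del t_i$ for $i\le s$. If a homogeneous element of $J^*$ involved a monomial in $t_1,\cdots,t_s$ alone, then repeated differentiation would give a nonzero constant in $J^*$, as the characteristic is zero. This is impossible since $J\ne P$. Hence $J^*\subseteq(t_{s+1},\cdots,t_d)$. Finally, $Q/J^*$ is the associated graded ring of $R$, so $\dim R=\dim Q/J^*\ge s$. \endproof

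\begin{theorem}\label{main} Let $A$ be a Hopf algebra over a field $k$ with a central calculus of dimension $d$. Let $B=\HdR^0(A)$ and let $W\subseteq\HdR^1(A)$ be the space of primitive classes. Then $W$ generates an exterior algebra $\Ex W$ stable under the action $\eta\ra b=(Sb\o)\eta b\t$ of $B$, and multiplication gives an isomorphism of graded super-Hopf algebras
\[ B\ltimes\Ex W\cong\HdR(A).\]
Here $\dim W=d-\dim R$. In particular:
\begin{enumerate}
\item if $A$ is finite-dimensional, or if ${\rm char}\,k=p>0$ and $A$ is finitely generated, then $\dim W=d$;
\item if ${\rm char}\,k=0$ then $W=\Lambda^1/(\Lambda^1\cap\extd A)$.
\end{enumerate}
\end{theorem}
\proof Let $E=\{\eta\in H\ |\ \Delta_L\eta=1\tens\eta\}$, a graded subalgebra with $E^0=k$. As $H$ is a left Hopf module over $B$, multiplication $B\tens E\to H$ is bijective by the fundamental theorem of Hopf modules \cite[Thm.~4.1.1]{Swe}. Since $\Delta_L$ is multiplicative, $E$ is stable under $\ra$, and $\eta b=b\o(\eta\ra b\t)$. Thus $H=B\ltimes E$ as an algebra, and we have to identify $E$.

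Give the super-coalgebra $\Omega_C=C\tens\Lambda$ the differential $\extd(c\tens\omega)=\sum_it_i\cdot c\tens e_i\wedge\omega$. Then $\pi\tens\id:\Omega_F\to\Omega_C$ is a map of differential graded coalgebras, and we write $\pi_*$ for the induced map on cohomology. By Proposition~\ref{cofree},
\[ \Psi\tens\id=(\rho\tens\pi\tens\id)\Delta_L:\Omega_F\to B\tens\Omega_C\]
is an isomorphism of complexes. On cohomology, $\Delta_L$ takes values in $B\tens H$, where $\rho$ acts as the identity. So $(\id\tens\pi_*)\Delta_L:H\to B\tens H(\Omega_C)$ is bijective. For $b\in B$ and $\eta\in E$, it sends $b\eta$ to $b\o\tens\pi_*(b\t\eta)=b\tens\pi_*\eta$, by (\ref{piprop}). We conclude that
\begin{equation}\label{EC} \pi_*:E\to H(\Omega_C)\ \text{is bijective.}\end{equation}

Next we show that $E$ is a subcoalgebra. Let $\eta\in E$. The two coactions commute, so $\Delta_R\eta\in E\tens B$. The second identity in (\ref{piprop}) shows that $(\pi_*\tens\id)\Delta_R\eta$ is the flip of $(\id\tens\pi_*)\Delta_L\eta$, so it equals $\pi_*\eta\tens1$. Hence $\Delta_R\eta=\eta\tens1$ by (\ref{EC}). By coassociativity,
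\[ (\Delta_L\tens\id)\Delta\eta=(\id\tens\Delta)\Delta_L\eta=1\tens\Delta\eta,\quad (\id\tens\Delta_L)\Delta\eta=(\Delta_R\tens\id)\Delta\eta.\]
The first equation gives $\Delta\eta\in E\tens H$. The second, together with the right-invariance just proved, then gives $\Delta\eta\in E\tens E$. Thus $E$ is a graded super-bialgebra, $E^1=W$, and (\ref{EC}) is an isomorphism of graded coalgebras.

The graded dual of $\Omega_C$ is the differential graded algebra ${\rm Kos}(t;R)$. By Proposition~\ref{ci} and Lemma~\ref{kos}, $E^*$ is therefore an exterior algebra on $d-\dim R$ generators of degree one. These generators are primitive because $E^0=k$. So $E^*$ is the usual exterior super-Hopf algebra, and its dual is $E=\Ex W$.

Statement (1) now follows from Lemma~\ref{dimR}(i). For (2), the elements of $\Lambda^1$ are closed and primitive, so $\Lambda^1/(\Lambda^1\cap\extd A)$ embeds in $W$. By Lemma~\ref{dimR}(ii), its dimension is at least $\dim W$. \endproof

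\begin{corollary}\label{PD} Let $w=\dim W$. Then $\HdR^i(A)$ is free of rank $\binom{w}{i}$ as a left and as a right $B$-module. Poincar\'e duality holds in the sense that
\[ \HdR^{w-i}(A)\to{\rm Hom}_B(\HdR^i(A),\HdR^w(A)),\quad \beta\mapsto(\alpha\mapsto\alpha\wedge\beta)\]
is bijective, where ${\rm Hom}_B$ denotes left module maps.
\end{corollary}
\proof The monomials $\eta_I$ in a basis of $W$ form a left basis of $H$ over $B$. As $\Delta_R(b\eta_I)=b\o\eta_I\tens b\t$, they also span the right-invariant classes. They therefore form a right basis, again by the theorem on Hopf modules. If $\beta=\sum_I\eta_Ib_I$ has degree $w-i$ and $|I|=i$, then $\eta_I\wedge\beta=\pm\eta_{\{1,\cdots,w\}}b_{I'}$, where $I'$ is the complement of $I$. So $\beta$ is determined by these products, and they can be prescribed freely. \endproof

\begin{example} (1) Let ${\rm char}\,k=0$ and suppose that the calculus is connected, meaning $B=k$. If $\extd a\in\Lambda^1$ and $\eps(a)=0$, then $\id\tens\extd$ kills $\Delta a-1\tens a$, so $a$ is primitive. Hence
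\[ \HdR(A)=\Ex\big(\Lambda^1/\extd\,{\rm Prim}(A)\big).\]
In particular, the Poincar\'e lemma holds for every connected covariant calculus of dimension $\dim\mathfrak{g}$ on an enveloping algebra $U(\mathfrak{g})$; such calculi are studied in \cite{MT2}. A connected calculus with one extra dimension has just one class of positive degree, up to scale, and it lies in degree one. This accounts for the results of \cite{Ma,BatMa} mentioned in the introduction.

(2) Finite generation cannot be dropped in characteristic $p$. The divided power Hopf algebra with the 1-dimensional calculus $\extd x^{(n)}=x^{(n-1)}\extd x$ has $\HdR=k$, so that $W=0$.
\end{example}

\section{Structure of $\HdR(\F_p[x];m)$}\label{secline}

Let $k$ be any field of characteristic $p$ and let $m\in k[x]$ be monic of degree $d\ge1$, not necessarily irreducible or separable. The calculus (\ref{line}) has $\Lambda^1=K$ and $\varpi(f)=(f(\mu)-f(0))/\mu$, and it is central as $k[x]$ is cocommutative.

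An additive polynomial $f$, meaning a linear combination of the $x^{p^i}$, has $\extd f=f(\mu)/\mu\in K$. It is therefore closed exactly when $xm(x)$ divides it. Let $L$ be the monic additive polynomial of least degree with this property, and write $\deg L=q=p^r$. It is found from the first linear relation among the elements $\extd x^{p^i}=\mu^{p^i-1}$ of $K$, so $1\le r\le d$. We choose $v_1,\cdots,v_{d-r}$ such that
\[ 1,\ \mu^{p-1},\ \cdots,\ \mu^{p^{r-1}-1},\ v_1,\ \cdots,\ v_{d-r}\]
is a basis of $K$. Note that $L$ is central in $\Omega$, since $L(\mu)=0$.

\begin{lemma}\label{H0} $\HdR^0(k[x];m)=k[L]$.
\end{lemma}
\proof Let $B^+$ be the space of closed polynomials without constant term, and let $f\in B^+$ be monic of least degree. As $B$ is a subcoalgebra, $f(x+y)-f(x)-f(y)$ lies in $B^+\tens B^+$. Its degree in $x$ is less than $\deg f$, so it vanishes. Thus $f$ is additive and $f=L$.

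We finish as in \cite[Lem.~2.2]{BM}. If $g=g'L+g''$ is closed with $\deg g''<q$, then $L\,\extd g'+\extd g''=0$. Comparing degrees in $x$, both $g'$ and $g''$ are closed. So $g''$ is constant, and $g'\in k[L]$ by induction on the degree. \endproof

To find the classes of degree one, we use {\em symmetric cocycles}. By this we mean symmetric $\kappa\in k[x,y]=k[x]\tens k[x]$ with $\kappa(x,0)=0$ and
\begin{equation}\label{cocy} \kappa(x+y,z)+\kappa(x,y)=\kappa(x,y+z)+\kappa(y,z).\end{equation}
Such a cocycle gives a 1-form $\gamma_\kappa=(\id\tens\varpi)\kappa=\kappa(x,\mu)/\mu$.

\begin{lemma}\label{gamma} The form $\gamma_\kappa$ is closed, and
\[ \Delta_L\gamma_\kappa=1\tens\gamma_\kappa+(\id\tens\extd)\kappa,\quad \Delta_R\gamma_\kappa=\gamma_\kappa\tens1+(\extd\tens\id)\kappa.\]
In particular, its class lies in $W$.
\end{lemma}
\proof Applying $\varpi$ in the variable $z$ to (\ref{cocy}) gives the first formula, since $\varpi(1)=0$. The second is its flip. Next, $\extd\gamma_\kappa$ is obtained from $\kappa(x+y,z)$ by applying $\varpi$ in both $y$ and $z$ and taking the wedge product. This operation kills $\kappa(x,y)$. It also kills the right hand side of (\ref{cocy}), which is symmetric in $y,z$. \endproof

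We apply this to the classical cocycles $\kappa_i=c(x^{p^i},y^{p^i})$ of Lazard \cite{Laz}, where $c$ is the reduction modulo $p$ of the integer polynomial $((x+y)^p-x^p-y^p)/p$. The resulting forms are
\[ \gamma_i=\sum_{j=1}^{p-1}{1\over p}\binom{p}{j}\,x^{p^ij}\,\mu^{p^i(p-j)-1}.\]
For the classical calculus $m=x$, we have $L=x^p$ and $\gamma_0=x^{p-1}\extd x$.

\begin{theorem}\label{thmline} For every monic $m$ of degree $d\ge1$ over a field $k$ of characteristic $p$,
\[ \HdR(k[x];m)=k[L]\tens\Ex(\gamma_0,\cdots,\gamma_{r-1},v_1,\cdots,v_{d-r})\]
as a graded super-Hopf algebra, with all the listed generators primitive. Thus $\HdR^i$ is free of rank $\binom{d}{i}$ over $k[L]$. The top cohomology is generated by $x^{q-1}{\rm Vol}$, where ${\rm Vol}=e_1\wedge\cdots\wedge e_d$, and the product $\HdR^i\times\HdR^{d-i}\to\HdR^d\cong k[L]$ is a perfect pairing.
\end{theorem}
\proof By Theorem~\ref{main}, Lemma~\ref{H0} and the centrality of $L$, the cohomology is $k[L]\tens\Ex W$ with $\dim W=d$. The $d$ listed classes lie in $W$, so it suffices to show that they are linearly independent. Suppose that
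\[ \sum_{i<r}a_i\gamma_i+v=\extd f\]
with $a_i\in k$ and $v$ in the span of the $v_j$. The left hand side has degree less than $q$ in $x$. Dividing $f$ by $L$ as in Lemma~\ref{H0}, we may therefore assume that $\deg f<q$, and also that $f(0)=0$. Consider the symmetric cocycle
\[ \kappa=\sum_{i<r}a_i\kappa_i-\big(f(x+y)-f(x)-f(y)\big).\]
Then $\gamma_\kappa=\varpi(f)-v$ is independent of $x$. It vanishes at $x=0$ because $\kappa(0,y)=0$. Hence $\gamma_\kappa=0$ and $v=\varpi(f)$. Lemma~\ref{gamma} now gives $(\id\tens\extd)\kappa=0$, so $\kappa\in k[x]\tens k[L]$. But $\kappa$ has degree less than $q$ in $y$, so $\kappa=\kappa(x,0)=0$.

The part of $f(x+y)-f(x)-f(y)$ of total degree $p^{i+1}$ is zero, so the part of $\kappa$ of this degree is $a_i\kappa_i$. Thus all $a_i=0$, and consequently $f$ is additive. Then $v=\varpi(f)$ lies in the span of the $\mu^{p^i-1}$ with $i<r$, which forces $v=0$.

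For the top degree, note that $1,x,\cdots,x^{q-1}$ is a basis of $k[x]$ over $k[L]$. The $\del_i$ are $k[L]$-linear and lower the degree in $x$. Taking the coefficient of $x^{q-1}{\rm Vol}$ therefore kills exact $d$-forms and defines a $k[L]$-linear surjection $\HdR^d\to k[L]$. It is an isomorphism since $\HdR^d$ is free of rank one. The pairing is perfect by Corollary~\ref{PD}. \endproof

We now specialise to the setting of \cite{BM}, where $k=\F_p$ and $m\ne x$ is irreducible, so that $K=\F_{p^d}$. Following Ore \cite{Ore}, we regard $K$ as an $\F_p[T]$-module with $T$ acting as the Frobenius map. Let $\ell=\sum_i\ell_iT^i$ be the monic generator of the annihilator of $\mu$. Call a nonconstant monic divisor of $T^d-1$ {\em admissible} if it divides no $T^j-1$ with $1\le j<d$.

\begin{corollary}\label{count} For irreducible $m\ne x$ of degree $d$ over $\F_p$, we have $L=\sum_i\ell_ix^{p^i}$. The $\ell$ that occur are exactly the admissible ones, and each occurs for ${1\over d}|(\F_p[T]/(\ell))^\times|$ choices of $m$. In particular, $\HdR^0(\F_p[x];m)=\F_p[g_d]$ if and only if the roots of $m$ form a normal basis. The number of such $m$ is
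\[ {p^d\over d}\prod_{f}\big(1-p^{-\deg f}\big),\]
where $f$ runs over the distinct monic irreducible factors of $T^d-1$.
\end{corollary}
\proof As $\mu$ is invertible, an additive polynomial is closed exactly when it vanishes at $\mu$. This gives the formula for $L$. By the normal basis theorem, $K\cong\F_p[T]/(T^d-1)$ as a module. A monic divisor $\ell$ of $T^d-1$ is therefore the annihilator of $|(\F_p[T]/(\ell))^\times|$ elements. These are nonzero and of degree $d$ precisely when $\ell$ is admissible, in which case they fall into Frobenius orbits of size $d$. Finally, $\F_p[L]=\F_p[g_d]$ means that $\ell=T^d-1$, i.e., that the conjugates of $\mu$ are linearly independent. \endproof

The count of normal bases here is Ore's. We can now decide the status of the two statements in \cite{BM}. Part (1) below is, in view of Corollary~\ref{count}, the theorem of \cite{CTR}, and it comes out of the same argument as part (2).

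\begin{corollary}\label{degrees} Let $d>1$.
\begin{enumerate}
\item Every irreducible $m$ of degree $d$ with nonzero trace has $\HdR^0=\F_p[g_d]$ if and only if $d$ is a power of $p$, or $d$ is a prime having $p$ as a primitive root.
\item Every irreducible $m$ of degree $d$ with zero trace has $\HdR^0=\F_p[h_d]$ if and only if $(p,d)$ is one of $(2,2),(2,4),(3,3)$, or $d$ is a prime having $p$ as a primitive root.
\end{enumerate}
\end{corollary}
\proof Let $h=(T^d-1)/(T-1)$. The trace vanishes exactly when $\ell$ divides $h$. So the property in (1) says that $T^d-1$ is the only admissible polynomial not dividing $h$, and that in (2) says that no proper divisor of $h$ is admissible. Write $d=p^\nu n$ with $p\nmid n$.

If $n=1$, the admissible polynomials are the $(T-1)^j$ with $p^{\nu-1}<j\le p^\nu$. The first property always holds. The second holds exactly when $p^\nu-p^{\nu-1}\le2$, which gives the three listed pairs.

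If $n>1$, let $f$ be an irreducible factor of the $n$th cyclotomic polynomial over $\F_p$. Then $(T-1)^{p^\nu}f$ is admissible and does not divide $h$, while $f^{p^\nu}$ is admissible and divides $h$. The first property requires $(T-1)^{p^\nu}f=T^d-1$ and the second requires $f^{p^\nu}=h$. Either equation forces $\nu=0$ and $f=h$, which means that $d$ is a prime with $p$ as a primitive root. Conversely, for such $d$ the only admissible polynomials are $h$ and $T^d-1$, so both properties hold. \endproof

\begin{example}\label{counter} For $p=2$, both statements hold for $d\le5$, which covers the range $d\le4$ tested by computer in \cite{BM}. Both fail for $d=6$:
\begin{enumerate}
\item $m=x^6+x^5+x^3+x^2+1$ has trace $1$ and $(x^2+x+1)m=x^8+x+1$. Hence $\mu^8+\mu=1$, $\ell=(T+1)(T^3+1)$ and $\HdR^0=\F_2[x^{16}+x^8+x^2+x]\ne\F_2[g_6]$.
\item $m=x^6+x^3+1$ has trace $0$ and $\mu^9=1$. Hence $\ell=(T^2+T+1)^2$ and $\HdR^0=\F_2[x^{16}+x^4+x]\ne\F_2[h_6]$.
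\end{enumerate}
In each case the stated $\ell$ kills $\mu$ and has no admissible proper divisor. For $p=7$, both statements already fail for cubics. Here $m=(x-1)^3-2$ has trace $3$ and $L=x^{49}+2x^7+4x$, while $m=x^3-2$ has trace $0$ and $L=x^7-4x$.
\end{example}

\section{The Hopf algebras $A_n$}\label{secAn}

We return to general $k$ of characteristic $p$ and general $m$. Let $g$ be a monic additive polynomial divisible by $xm(x)$. It is primitive, closed and central in $\Omega$, so the Hopf algebra $k[x]/(g)$ inherits the calculus $\Omega/g\Omega$. By Lemma~\ref{H0}, $g$ is a polynomial in $L$. For a top form $f\,{\rm Vol}$ with $\deg f<\deg g$, let $\int f\,{\rm Vol}$ be the coefficient of $x^{\deg g-1}$ in $f$.

\begin{corollary}\label{finite} The inherited calculus has
\[ \HdR(k[x]/(g);m)={k[L]\over(g)}\tens\Ex(\gamma_0,\cdots,\gamma_{r-1},v_1,\cdots,v_{d-r}),\]
and $\int\alpha\wedge\beta$ is a nondegenerate pairing between $\HdR^i$ and $\HdR^{d-i}$. The calculus is connected if and only if $g=L$. In particular, if $m\ne x$ is irreducible over $\F_p$ and $d$ divides $n$, then $A_n=\F_p[x]/(x^{p^n}-x)$ has
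\[ \dim\HdR^i(A_n;m)=\binom{d}{i}p^{n-r}.\]
\end{corollary}
\proof Multiplication by $g$ is injective on $\Omega$ and, by Theorem~\ref{thmline}, also on $H$. The long exact sequence of $0\to\Omega\to\Omega\to\Omega/g\Omega\to0$ therefore shows that the cohomology of the quotient is $H/gH$. Here $k[L]/(g)$ has dimension $N=(\deg g)/q$. On the top cohomology, $\int$ extracts the coefficient of $L^{N-1}x^{q-1}{\rm Vol}$. The coefficient of $L^{N-1}$ in a product is a nondegenerate form on $k[L]/(g)$, so the perfect pairing of Theorem~\ref{thmline} gives the stated duality. \endproof

Thus $A_d$ is connected exactly when the roots of $m$ form a normal basis. In that case its cohomology is the exterior algebra on $\gamma_0,\cdots,\gamma_{d-1}$, which is that of a $d$-dimensional torus. For arbitrary $m$, the quotient $k[x]/(L)$ has the cohomology of such a torus.

\begin{example} For $p=2$ we have $\gamma_i=x^{2^i}\mu^{2^i-1}$. With $m=x^2+x+1$, the cohomology of $A_2$ has basis $1$, $x\,\extd x$, $x^2\mu$ and $x^3\extd x\wedge\mu$, in agreement with the direct calculation in \cite[Prop.~5.7]{BM}. With the sextic of Example~\ref{counter}(1), we have $r=4$ and $\dim\HdR^i(A_6;m)=4\binom{6}{i}$. So $A_6$ is not connected for this calculus, although the trace is nonzero. The connected quotient is the 16-dimensional Hopf algebra $\F_2[x]/(x^{16}+x^8+x^2+x)$.
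\end{example}

\end{document}
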